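\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{}[theorem]
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\elem}{\varepsilon}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\LM}{LM}

\title{Short Proofs for Matroids Excluding a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geelen, Nelson, and Walsh proved that, in large rank, the cyclic Dowling geometry of order $t$ is the unique largest simple $\bC$-representable matroid with no $U_{2,t+3}$-minor. They deduced this from a general theorem on minor-closed classes and group-labeled graphs. We give short, independent proofs of both theorems. In the first, rank $13$ suffices for every $t$.
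\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{simple} if it has no loops and no parallel pairs. The size of a simple matroid cannot be bounded in terms of its rank, since the $k$-point line $U_{2,k}$ has rank two for every $k\ge2$. Kung \cite{Kung93} showed that forbidding one line as a minor gives an exponential bound, and that over $\bC$ the bound is quadratic \cite{Kung90}.

The following example has quadratic size. Given a basis $b_1,\dots,b_r$ of $\bC^r$, take the vectors $b_i$ and $b_i-\zeta b_j$, where $i<j$ and $\zeta^t=1$. They represent the rank-$r$ \emph{cyclic Dowling geometry of order $t$}, which has $t\binom r2+r$ elements and no $U_{2,t+3}$-minor \cite{Dowling}.

\begin{theorem}\label{complex}
Let $t\ge1$ be an integer, and let $M$ be a simple rank-$r$ $\bC$-representable matroid with no $U_{2,t+3}$-minor. Then $|M|\le t\binom r2+r$. If equality holds and $r\ge13$, then $M$ is isomorphic to the rank-$r$ cyclic Dowling geometry of order $t$.
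\end{theorem}

Geelen, Nelson, and Walsh \cite{GNW} proved both assertions for $r$ sufficiently large in terms of $t$. Dadush et al.\ \cite{DEPRS} gave a bound of $O(tr^4)$ in all ranks. Kroeker and Lund \cite{KL} then obtained the exact bound in all ranks by a short second-moment argument, close to one of de Borbon and Panov \cite{dBP}. For the uniqueness, we know of no earlier proof except that of \cite{GNW}.

Our proof of the inequality is that of \cite{dBP,KL}, with one saving: a smallest counterexample can be put in exact isotropic position, so the quotient and limit steps of \cite{KL} are not needed. The new part is the case of equality. There a count of orthogonal pairs produces two extremal hyperplanes, and projecting one onto the other produces the roots of unity.

\subsection*{Extremal Functions}
For a class $\cM$ of matroids, $h_\cM(r)$ denotes the largest size of a simple member of rank at most $r$. If $\cM$ is closed under minors and isomorphism (\emph{minor-closed}) and omits a line, then $h_\cM$ is linear, quadratic, or exponential \cite{GKW}. The general theorem of \cite{GNW} refines this as follows.

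\begin{theorem}[Geelen, Nelson, Walsh]\label{general}
Let $\cM$ be a minor-closed class that omits some simple rank-$2$ matroid. There are a finite group $\Gamma$ and a constant $c$ for which one of the following holds:
\begin{enumerate}
\item $h_\cM(r)\le cr$ for all $r\ge0$;
\item $|\Gamma|\ge2$, and every $\Gamma$-lift matroid is in $\cM$;
\item every $\Gamma$-frame matroid is in $\cM$, and for all $r\ge0$,
\[|\Gamma|\tbinom r2+r\le h_\cM(r)\le|\Gamma|\tbinom r2+cr.\]
\end{enumerate}
\end{theorem}

We keep the outline of the original proof, which finds an obstruction in a minimal counterexample and contracts it into the span of a clique. We also rely on three outside theorems used there (Theorems \ref{GW}, \ref{GN}, and \ref{linking}), but on no result proved in \cite{GNW}.

The hardest part of \cite{GNW} carries a family of obstructions of unbounded rank, called porcupines, through unboundedly many contractions. We avoid it by observing that a minimal counterexample of rank $r$ has vertical connectivity \emph{linear} in $r$, while an obstruction can be shrunk to bounded size by contracting an arbitrarily small multiple of $r$ elements. An averaging argument also lets us work with the lines through a single element.

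Theorem \ref{general} is proved in Sections \ref{groups}--\ref{density}. Theorem \ref{complex} is proved in Section \ref{exact}, which needs only the identity \eqref{weight} from what precedes it. We do not revisit the exact results of \cite{GNW} for fields of positive characteristic.

\section{Preliminaries}

Our terminology follows Oxley \cite{Oxley}. We write $\elem(M)$ for the number of points of $M$, and $\cU(\ell)$ for the class of matroids without a $U_{2,\ell+2}$-minor. A line is \emph{long} if it has three or more points, and the \emph{nullity} of a set $X$ is $|X|-r(X)$. The \emph{weight} of an element $e$ of a simple matroid $M$ is
\begin{equation}\label{weight}
w_M(e)=\sum_{L\ni e}(|L|-2)=|M|-1-\elem(M/e),
\end{equation}
where $L$ ranges over the lines through $e$. The following is from \cite{GW}.

\begin{theorem}[Geelen, Whittle]\label{GW}
For all $\ell$ and $n$ there is an $\alpha$ such that each $M\in\cU(\ell)$ with no $M(K_n)$-minor has $\elem(M)\le\alpha r(M)$.
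\end{theorem}

\subsection{Distance}
Matroids $K\del f$ and $K/f$ are said to differ by one step, and $\dist(M,N)$ is the least number of steps joining $M$ to $N$. If $\dist(M,N)\le d$, then the two rank functions differ by at most $d$, and $\dist(M/C,N/C)\le d$ for each set $C$. To \emph{project} by a set $W$ is to contract $W$ and restore its elements as loops; this takes at most $|W|$ steps.

Given disjoint sets $P_1,\dots,P_m$, let $P_{<i}=P_1\cup\dots\cup P_{i-1}$, and call $(M/P_{<i})|P_i$ the $i$th \emph{layer} of $M$. The next lemma sharpens the perturbation lemma for stacks in \cite{GNW}.

\begin{lemma}\label{layers}
If $\dist(M,N)\le d$, then the $i$th layers of $M$ and $N$ are equal for all but at most $d$ indices $i$.
\end{lemma}
\begin{proof}
It is enough to treat $M=K\del f$ and $N=K/f$. The $i$th layers agree unless $f$ is spanned in $K$ by $P_{<i}\cup P_i$ and not by $P_{<i}$. This happens at most once.
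\end{proof}

\subsection{Frame Matroids}
The \emph{support} of an element with respect to a basis $B$ is the least subset of $B$ spanning it. A matroid is \emph{framed by $B$} if all supports have size at most two. We then call the members of $B$ \emph{joints}; an element supported on two joints is an \emph{edge} with these joints as its \emph{ends}. A \emph{bundle} is a nonempty set of pairwise nonparallel edges with the same ends. A matroid is \emph{$t$-framed} if it is a restriction of a framed matroid in which all bundles have size at most $t$.

A \emph{$B$-clique} is a matroid framed by $B$ with an edge on each pair of joints; for instance, $M(K_n)$ is a $B$-clique when $B$ is a spanning star. We say that $M$ \emph{has a spanning clique} if some spanning restriction of $M$ is a $B$-clique. This passes to $M/e$ for each nonloop $e$: discard a joint in the support of $e$, together with its edges.

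Let $N$ be framed by $B$, and let $C\subseteq E(N)$. The edges in $C$ form a graph on $B$, whose components span mutually skew flats. In $N/C$ the joints of a component are either all parallel, in which case the component is \emph{live}, or all spanned by $C$. Hence $N/C$ is framed by a set $B'$ containing one joint from each live component, and it is a $B'$-clique if $N$ is a $B$-clique.

As in \cite{GNW}, we use the following fact about graphs.
\begin{itemize}
\item[$(*)$] A matching of size $\binom k2$ in a complete graph can be turned into the edge set of a $K_k$ by contracting a forest on its vertices.
\end{itemize}
Indeed, identify the matching with $E(K_k)$, and for each vertex $v$ of $K_k$ contract a tree on the $k-1$ ends that correspond to $v$.

\subsection{Biased Graphs}
A \emph{biased graph} $\Omega$ is a graph with a set of \emph{balanced} cycles such that no theta subgraph has exactly two balanced cycles. Zaslavsky \cite{Z91} associates with $\Omega$ a frame matroid and a lift matroid. If the directed edges are labeled by a group $\Gamma$, and the balanced cycles are those whose labels multiply to $1$, then these are a \emph{$\Gamma$-frame} and a \emph{$\Gamma$-lift} matroid. Let $\FM(\Omega)$ be the frame matroid with a joint added at each vertex, and let $\LM(\Omega)$ be the extended lift matroid, which has one extra element whose contraction gives the cycle matroid.

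Call $\Omega$ \emph{$m$-thick} if it has no loops, no balanced $2$-cycles, and exactly $m$ edges between each two vertices. We need the following standard facts \cite{Z91,Z94}.
\begin{itemize}
\item Deleting edges or vertices of $\Omega$, or contracting nonloop edges, replaces $\FM(\Omega)$ and $\LM(\Omega)$ by minors.
\item A simple $B$-clique with exactly $m$ edges on each pair of joints is $\FM(\Omega)$ for an $m$-thick $\Omega$.
\item If $M$ is simple and $M/e$ is $M(K_n)$ with every element doubled in parallel, then $M=\LM(\Omega)$ for a $2$-thick $\Omega$ on $n$ vertices.
\end{itemize}

\subsection{Connectivity}
Let $\lambda_M(A)=r(A)+r(E(M)-A)-r(M)$. This function is submodular and does not increase on taking minors. We use Tutte's linking theorem in the form given in \cite{GGW}.

\begin{theorem}\label{linking}
Let $X$ and $Y$ be disjoint sets in a matroid $M$, and let $k$ be the minimum of $\lambda_M(Z)$ over $X\subseteq Z\subseteq E(M)-Y$. Then $M$ has a minor $N$ on $X\cup Y$ with $N|X=M|X$, $N|Y=M|Y$, and $\lambda_N(X)=k$.
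\end{theorem}

\subsection{Spanning Cliques}
The last outside result is \cite[Theorem 1.2]{GN17}.

\begin{theorem}[Geelen, Nelson]\label{GN}
For all $\ell,n\ge2$ there is a $k$ with the following property. If $M$ has a spanning $B$-clique restriction, no $U_{\ell,2\ell}$-minor, and no rank-$n$ projective geometry minor, then $\dist(M,N)\le k$ for some matroid $N$ framed by $B$.
\end{theorem}

\begin{corollary}\label{nearclique}
Such a matroid $M$ is within distance $11k$ of a $B'$-clique, for some $B'\subseteq B$.
\end{corollary}
\begin{proof}
For each pair in $B$, fix an element having that pair as its support in $M$. Call the pair \emph{spoiled} if the support of this element in $N$ omits a member of the pair. Consider $m$ disjoint spoiled pairs, with elements $x_i$ and omitted joints $b_i$. Supports in $N$ have size at most two, so by Tur\'an's theorem there is a set $I$ of at least $m/5$ indices such that, in $N$, no $x_i$ with $i\in I$ has any $b_j$ with $j\in I$ in its support. After contracting $B-\{b_j:j\in I\}$, the set $\{x_i:i\in I\}$ has rank $|I|$ in $M$ and rank zero in $N$. So $m\le5k$. Hence some set of at most $10k$ joints meets every spoiled pair, and we project $N$ by this set.
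\end{proof}

\section{Finding a Group}\label{groups}

In this section we obtain the group in Theorem \ref{general} from thick biased graphs. Call a thick biased graph \emph{saturated} if each path with two edges lies in a balanced triangle; this triangle is unique by the theta property. The first lemma is essentially due to Kahn and Kung \cite{KK}.

\begin{lemma}\label{KK}
Let $\Omega$ be saturated and $m$-thick, with at least four vertices, and let $o$ be a vertex. Then $\Omega-o$ arises from a labeling by a group of order $m$ in which every label occurs between every two vertices.
\end{lemma}
\begin{proof}
Let $E_v$ be the set of edges joining $o$ to $v$. An edge $x$ from $u$ to $v$ in $\Omega-o$ defines a bijection $\pi_x\colon E_u\to E_v$ by completing balanced triangles. Let $x_1,\dots,x_k$ be a cycle of $\Omega-o$ starting at $u$, let $a_1\in E_u$, and put $a_{j+1}=\pi_{x_j}(a_j)$. By the theta property and induction, the cycle $a_1x_1\cdots x_{j-1}a_j$ is balanced for $2\le j\le k$. One more application shows that $x_1\cdots x_k$ is balanced exactly when $a_{k+1}=a_1$. As $a_1$ was arbitrary, a cycle is balanced exactly when its bijections compose to the identity.

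Fix a vertex $z\ne o$, and identify each other $E_v$ with $E_z$ along one edge from $z$ to $v$. The edges from $u$ to $v$ are now labeled by a set $S_{uv}$ of $m$ permutations of $E_z$. Saturation gives $S_{uv}S_{vw}\subseteq S_{uw}$ for distinct $u,v,w$. Since $S_{uz}$ and $S_{zv}$ contain the identity, so does every $S_{uv}$. Thus $S_{uv}=S_{uw}=S_{vw}$ for all distinct $u,v,w$. So all these sets coincide and form a group.
\end{proof}

We reach a saturated graph by maximizing thickness, as is done in \cite{GNW}.

\begin{proposition}\label{group}
Let $\cM\subseteq\cU(\ell)$ be minor-closed and let $\Phi\in\{\FM,\LM\}$. Suppose that $\cM$ contains $\Phi(\Omega)$ for $m$-thick graphs $\Omega$ with arbitrarily many vertices, and that $m\ge1$ is largest with this property. Then, for some group $\Gamma$ of order $m$, the class $\cM$ contains all $\Gamma$-frame matroids if $\Phi=\FM$, and all $\Gamma$-lift matroids if $\Phi=\LM$.
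\end{proposition}
\begin{proof}
A largest $m$ exists because $\Phi(\Omega)$ has a line with at least $m+1$ points. Suppose that, for some $p$, no saturated $m$-thick graph on $p$ vertices gives a member of $\cM$. Take a very large $m$-thick $\Omega$ with $\Phi(\Omega)\in\cM$. Any $p$ vertices contain a two-edge path lying in no balanced triangle. Contracting one edge of this path creates $m+1$ parallel edges with no balanced $2$-cycle. Do this in many disjoint $p$-sets, and apply $(*)$. We obtain arbitrarily large $(m+1)$-thick minors, contrary to the choice of $m$.

So Lemma \ref{KK} applies to arbitrarily large graphs, and one group $\Gamma$ of order $m$ occurs infinitely often. Any $\Gamma$-labeled graph becomes simple when each edge is subdivided twice, the new edges being labeled $1$. It is therefore a minor of one of these graphs, obtained by deletions and by contractions of nonloop edges.
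\end{proof}

\section{Exploiting a Spanning Clique}\label{spanning}

We make the following assumptions from here through Theorem \ref{upper}.
\begin{itemize}
\item $\cM\subseteq\cU(\ell)$ is minor-closed and contains every $M(K_n)$.
\item The $2$-thick graphs $\Omega$ with $\LM(\Omega)\in\cM$ have boundedly many vertices.
\item $t\ge1$ is the largest integer such that $\cM$ contains $\FM(\Omega)$ for arbitrarily large $t$-thick graphs $\Omega$.
\end{itemize}
A \emph{constant} is a number depending only on $\cM$ and $\ell$. In this section we find two configurations that cannot occur in a member of $\cM$ with a spanning clique.

\subsection{Doubled Elements}
Let $e$ be a nonloop of $M$. An element $x$ is \emph{$e$-doubled} if $e$ and $x$ span a long line. If $C$ is independent in $M/e$ and $x$ is a nonloop of $M/e/C$, then this line keeps its rank in $M/C$, so $x$ remains $e$-doubled there.

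\begin{lemma}\label{linear}
There are constants $\alpha,\beta\ge1$ such that, for each $M\in\cM$ and each nonloop $e$,
\begin{enumerate}
\item each minor $N$ of $M/e$ whose elements are $e$-doubled in $M$ satisfies $\elem(N)\le\alpha r(N)$, and
\item $\elem(M)-\elem(M/e)\le\beta r(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(M/e/C)|X\cong M(K_n)$, where $C$ is independent in $M/e$ and the elements of $X$ are $e$-doubled. In $M/C$, take $e$, $X$, and a third point on each line joining $e$ to $X$. These form $\LM(\Omega)$ for a $2$-thick $\Omega$ on $n$ vertices. So $n$ is bounded, and Theorem \ref{GW} gives (1). In particular $e$ is on at most $\alpha(r(M)-1)$ long lines, and (2) follows from \eqref{weight} with $\beta=\ell\alpha$.
\end{proof}

By (2), the class $\cM$ omits all projective geometries of some fixed rank, and it omits $U_{\ell,2\ell}$ because $\cM\subseteq\cU(\ell)$. Corollary \ref{nearclique} thus gives a constant $d_0$ such that each member of $\cM$ with a spanning clique is within distance $d_0$ of a $B$-clique. The next lemma carries information back from the $B$-clique.

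\begin{lemma}\label{transfer}
Let $k\ge2$, and let $M$ be within distance $d$ of a $B$-clique $N$ having $(d+1)\binom k2$ bundles with pairwise disjoint ends. Then some minor of $M$ is a rank-$k$ $B'$-clique in which each pair of joints carries one of these sets as a bundle.
\end{lemma}
\begin{proof}
Divide the bundles into $d+1$ groups of size $\binom k2$, and apply $(*)$ to each group. We obtain a contraction $N/C$ with mutually skew restrictions on sets $P_1,\dots,P_{d+1}$, each a clique of the required kind. These restrictions are the layers of $N/C$, so by Lemma \ref{layers} one of them is a layer of $M/C$.
\end{proof}

\begin{corollary}\label{matching}
For each $d\ge0$ there is an integer $m(d)$ with the following property. Let $e$ be a nonloop of $M\in\cM$, and let $N$ be a $B$-clique within distance $d$ of a minor of $M/e$. Then $N$ does not have $m(d)$ edges with pairwise disjoint ends that are all $e$-doubled in $M$.
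\end{corollary}
\begin{proof}
Choose $k$ with $\binom k2>\alpha k$, and let $m(d)=(d+1)\binom k2$. Such edges would give, by Lemma \ref{transfer}, a minor of $M/e$ violating Lemma \ref{linear}(1).
\end{proof}

\subsection{Two Obstructions}
The first obstruction is a large set of doubled elements with no short circuit.

\begin{lemma}\label{girth}
There is a constant $s\ge2$ with the following property. Let $M\in\cM$ have a spanning clique, and let $e$ be a nonloop. Each set $X$ of $e$-doubled elements with nullity at least $s$ in $M/e$ contains a circuit of $M/e$ of size at most $s$.
\end{lemma}
\begin{proof}
Put $d=d_0+2m(d_0)$ and $s=2d+2$. Let $N$ be a $B$-clique within distance $d_0$ of $M/e$. By Corollary \ref{matching}, some set of at most $2m(d_0)$ joints meets every edge in $X$. Let $N'$ be the projection of $N$ by this set. Then $\dist(M/e,N')\le d$, and all circuits of $N'|X$ have size at most two. The nullity of $X$ in $N'$ is at least $d+1$, so some subset of $X$ of size at most $2d+2$ has nullity $d+1$ in $N'$. This subset is dependent in $M/e$.
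\end{proof}

The second is a version of the stacks of \cite{GNW}.

\begin{lemma}\label{stack}
There is a constant $h$ such that, if $M\in\cM$ has a spanning clique and $P_1,\dots,P_h$ are disjoint subsets of $E(M)$, then some layer of $M$ is $t$-framed.
\end{lemma}
\begin{proof}
Choose $k\ge2$ so that no $(t+1)$-thick $\Omega$ on $k$ vertices has $\FM(\Omega)\in\cM$, and let $h=d_0+(d_0+1)\binom k2$. Let $N$ be a $B$-clique within distance $d_0$ of $M$. If no layer of $M$ is $t$-framed, then by Lemma \ref{layers} there are $(d_0+1)\binom k2$ indices $i$ for which the $i$th layer of $N$ is not $t$-framed.

For each such $i$, the set $P_i$ contains a bundle $Q_i$ of $N/P_{<i}$ of size $t+1$. Its edges join two live components of $P_{<i}$; let $V_i\subseteq B$ be the union of their vertex sets. Since $|Q_i|\ge2$, the set $P_{<i}\cup P_i$ spans $V_i$. So the sets $V_i$ are pairwise disjoint. Let $C$ be the union of the sets $P_{<i}\cap\cl_N(V_i)$. Distinct components are skew, so the $Q_i$ are bundles of $N/C$ with pairwise disjoint ends. Lemma \ref{transfer}, applied to $M/C$ and $N/C$, now contradicts the choice of $k$.
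\end{proof}

\section{Exploiting Connectivity}

Here we contract a restriction of bounded rank into the span of a clique. Results of this kind appear in \cite{GN15} and \cite{GNW}, and our proof is their tangle argument in a simple special case. We first show how to undo one contraction.

\begin{lemma}\label{uncontract}
For each $p$ there is a $q$ such that, if $M\in\cM$ and $(M/x)|A\cong M(K_q)$, then $M|A'=(M/x)|A'$ for the edge set $A'$ of some $K_p$-subgraph.
\end{lemma}
\begin{proof}
We may assume that $x$ is a nonloop. Let $m=m(0)$ and $q=mp+1$, and let $A_1,\dots,A_m$ be the edge sets of vertex-disjoint $K_p$-subgraphs. If some $A_i$ does not span $x$ in $M$, take $A'=A_i$. Otherwise each $A_i$ contains a cycle $C_i$ such that $C_i\cup\{x\}$ is a circuit of $M$. Let $C$ consist of all but two edges of each $C_i$. The remaining edges of each $C_i$ are $x$-doubled in $M/C$. Also $(M/C/x)|(A-C)$ is a $B$-clique, with $B$ a star at the unused vertex. Taking one remaining edge from each $C_i$ contradicts Corollary \ref{matching}.
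\end{proof}

\begin{proposition}\label{onto}
For each $k$ there is an $n$ with the following property. Let $M\in\cM$ have an $M(K_n)$-minor, and suppose that $\lambda_M(A)\ge k$ whenever neither $A$ nor its complement is spanning. Then each restriction $M|X$ of rank at most $k$ is a restriction of a minor of $M$ with a spanning clique.
\end{proposition}
\begin{proof}
We may assume that $r(X)=k$, and we take $n$ large in terms of $k$. Let $K\cong M(K_n)$ be a restriction of $M/C$, with $C$ independent. Call a set $Z$ \emph{small} if $Z\cap E(K)$ does not span $K$. A graph or its complement is connected, so $E(K)-Z$ then spans $K$. Thus, in any matroid having $K$ as a minor,
\begin{equation}\label{small}
\lambda(Z)\ge r_K(Z\cap E(K))\quad\text{for each small set }Z.
\end{equation}

Each small set $Z\supseteq X$ has $\lambda_M(Z)\ge k$. Indeed, both $Z$ and its complement have rank at least $k$, which settles the case that one of them is spanning. Choose a maximal set $C_1\subseteq C$, skew to $X$, such that in $N=M/C_1$ each small $Z\supseteq X$ still has $\lambda_N(Z)\ge k$. Call such a set $Z$ \emph{tight} if $\lambda_N(Z)=k$. The set $X$ is tight. By \eqref{small} the union of two tight sets is small, so by submodularity it is tight. Let $Z$ be the largest tight set.

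Let $x\in C-C_1$. If $x\in\cl_N(X)$, then $X\cup\{x\}$ is tight. If not, then by maximality some small $Z'\supseteq X$ has $\lambda_{N/x}(Z')<k$, and $Z'\cup\{x\}$ is tight. So $C-C_1\subseteq Z$.

By \eqref{small}, the edges of $K$ in $Z$ meet at most $2k$ vertices. Let $A$ be the set of edges avoiding these vertices. As $\lambda_N(Z)=k$, contracting the elements of $C-C_1$ one at a time lowers the rank of $A$ at most $k$ times. Undo these contractions in reverse order, applying Lemma \ref{uncontract} at each of the steps where the rank of $A$ changes. We obtain the edge set $A'\subseteq A$ of a $K_{k+1}$-subgraph with $N|A'=K|A'$.

Let $X\subseteq Z'\subseteq E(N)-A'$. If $Z'$ is small, then $\lambda_N(Z')\ge k$. Otherwise $Z'\cap E(K)$ spans $K$, so $\lambda_N(Z')\ge r_K(A')=k$. Theorem \ref{linking} gives a minor on $X\cup A'$ that preserves both restrictions and has $\lambda(X)=k=r(X)$. In this minor $A'$ is spanning.
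\end{proof}

\section{Exploiting Density}\label{density}

We now show that a matroid that is too dense yields one of the obstructions of Section \ref{spanning} after few contractions.

\subsection{Short Circuits}
Our first lemma is similar in spirit to a theorem of Nelson and van Zwam \cite{NvZ} on minor-closed classes of codes, but is much easier.

\begin{lemma}\label{short}
For each $\eta>0$ there is an $m$ with the following property. If $N$ is a simple matroid of nullity at least $m$, and each minor $N'$ of $N$ satisfies $\elem(N')\le\alpha r(N')$, then $N$ has a circuit of size at most $\eta|N|$.
\end{lemma}
\begin{proof}
Suppose not. Let $B$ be a basis and let $Z$ be a set of $m$ elements outside $B$. A circuit with at most two elements outside $B$ has more than $\eta|N|/3$ elements in $B$. So, choosing greedily, we can meet any $m^2$ such circuits with $O_\eta(\log m)$ elements of $B$.

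Choose such a set $J_1$ meeting the fundamental circuit of each $z\in Z$, say in $b_z$. Then $B_z=(B-\{b_z\})\cup\{z\}$ is a basis. Choose such a set $J_2$ meeting the fundamental circuit of $z'$ with respect to $B_z$, for all distinct $z,z'\in Z$. With $J=J_1\cup J_2$, the set $B-J$ does not span $z$, and $(B-J)\cup\{z\}\subseteq B_z$ does not span $z'$. So $Z$ is simple in $N/(B-J)$. This gives $m\le\alpha|J|=O_\eta(\log m)$, which is false for large $m$.
\end{proof}

\subsection{Lines Through a Point}
For an element $e$ of a simple matroid $M$, let $D(M,e)$ be a simplification of the restriction of $M/e$ to the $e$-doubled elements. It has one element for each long line $L$ through $e$, and we give this element \emph{weight} $|L|-2$. The total weight is $w_M(e)$. The next lemma replaces the star-partitions of \cite{GNW}.

\begin{lemma}\label{star}
Let $M$ be simple and $t$-framed, and let $D=D(M,e)$. Each element of $D$ has weight at most $t$. If $Z$ is a circuit of $D$, then every circuit of $D/Z$ has size at most two, and every parallel class of $D/Z$ has weight at most $t$.
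\end{lemma}
\begin{proof}
Work in a framed extension of $M$ whose bundles have size at most $t$. A line spanned by two joints has at most $t+2$ points. In a triangle, a joint in the support of one element is also in the support of another. So if $e$ is supported on one joint $b$, then each long line through $e$ is spanned by $b$ and another joint. In this case $D$ has no circuit and we are done.

Let $e$ have ends $b_1$ and $b_2$. A triangle through $e$ that is not on the line of $b_1,b_2$ consists of $e$ and edges with ends $b_1,b$ and $b_2,b$, for some joint $b$. So every other long line through $e$ has weight one, and at most $t$ of them belong to each $b$. Modulo $e$ and $b_1$, the lines belonging to $b$ become parallel to $b$, and the line of $b_1,b_2$ becomes a loop. The resulting matroid has the two properties claimed for $D/Z$, and so do its contractions. Since $|Z|\ge3$, the set $Z$ is not a circuit of this matroid, so $Z\cup\{e\}$ spans $b_1$. Thus $D/Z$ is one of these contractions.
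\end{proof}

\subsection{The Proof}

\begin{theorem}\label{upper}
There is a constant $c$ such that each rank-$r$ matroid $M\in\cM$ satisfies $\elem(M)\le t\binom r2+cr$.
\end{theorem}
\begin{proof}
Let $c$ be a large integer and put $p(x)=t\binom x2+cx$. Suppose that $M\in\cM$ is minor-minimal with $\elem(M)>p(r(M))$, and let $r=r(M)$. Then $M$ is simple and $|M|\ge r^2/2$. By \eqref{weight}, minimality, and Lemma \ref{linear},
\begin{equation}\label{critical}
t(r-1)+c\le w_M(e)<\beta r\quad\text{for all }e\in E(M).
\end{equation}
In particular $r>c/\beta$, so $r$ is large. Let $\gamma=1/(\beta^2(\beta+2))$.

\begin{claim}\label{conn}
If $(A,B)$ is a partition of $E(M)$ into nonspanning sets, then $\lambda_M(A)\ge\gamma r$.
\end{claim}
\begin{proof}
Let $a=r(A)$, $b=r(B)$, and $\lambda=a+b-r$. Take $e\notin\cl(B)$. Each long line through $e$ has at most one point in $B$, so it lies in $\cl(A)$. By \eqref{critical} and Lemma \ref{linear} applied to $M|\cl(A)$, we have $r\le w_M(e)\le\beta a$. Likewise $r\le\beta b$. By minimality $p(r)<|A|+|B|\le p(a)+p(b)$, and so
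\[0<\tfrac t2\big(2r\lambda+\lambda^2-\lambda-2ab\big)+c\lambda.\]
Using $\lambda\le r$ and $c<\beta r$, we get $(\beta+2)r\lambda\ge ab\ge r^2/\beta^2$.
\end{proof}

Let $k=\max(2sh,\,s(s+1)+1)$.

\begin{claim}\label{place}
If $r_M(C)\le\gamma r/2$, then each restriction of $M/C$ of rank at most $k$ is a restriction of a member of $\cM$ with a spanning clique.
\end{claim}
\begin{proof}
By Lemma \ref{linear}, $\elem(M/C)\ge r^2/2-\beta\gamma r^2/2\ge r^2/4$. So $M/C$ has a large clique minor, by Theorem \ref{GW}. If $(A,B)$ partitions $E(M/C)$ into nonspanning sets, then \ref{conn} gives $\lambda_{M/C}(A)\ge\lambda_M(A\cup C)-r_M(C)\ge\gamma r/2\ge k$. Now apply Proposition \ref{onto}.
\end{proof}

Take a longest sequence of disjoint sets for which each layer of $M$ has rank at most $2s$ and is not $t$-framed. By \ref{place} with $C=\varnothing$ and Lemma \ref{stack}, it has fewer than $h$ terms. Its union $Y$ therefore has rank at most $2sh$. Let $M'$ be a simplification of $M/Y$. By the choice of the sequence, every restriction of $M'$ of rank at most $2s$ is $t$-framed.

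\begin{claim}\label{average}
Some element $e$ of $M'$ has $w_{M'}(e)\ge t(r-1)+c-16sh\beta^2$.
\end{claim}
\begin{proof}
Let $R=E(M)-E(M')$. By Lemma \ref{linear}, $|R|\le2sh\beta r$, and so $|M'|\ge r^2/4$. By \eqref{critical}, each element of $R$ shares a long line of $M$ with at most $2\beta r$ other elements. Hence some $e\notin R$ shares a long line with at most $16sh\beta^2$ elements of $R$, and deleting $R$ lowers its weight by at most this much. Finally, $M'$ and $M\del R$ are simple matroids on the same set, and $\elem(M'/e)\le\elem((M\del R)/e)$. So $w_{M'}(e)\ge w_{M\del R}(e)$ by \eqref{weight}.
\end{proof}

Let $D=D(M',e)$. Let $Z$ be a circuit of $D$ of size at most $s$ if there is one, and let $Z=\varnothing$ otherwise. Let $N$ be a simplification of $D/Z$.

\begin{claim}\label{nullity}
$N$ has no circuit of size at most $s$, and its nullity is at least $(c-16sh\beta^2-\beta s)/t$.
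\end{claim}
\begin{proof}
Let $S$ be a parallel class of $D/Z$, or a circuit of $N$ of size at most $s$. The flat of $M'$ spanned by $S\cup Z\cup\{e\}$ has rank at most $2s$, so Lemma \ref{star} applies to it. Together with the choice of $Z$, this shows that there is no such circuit, and that each parallel class has weight at most $t$. The loops of $D/Z$, together with $Z$, come from a flat of rank at most $s$, so their total weight is at most $\beta s$. Thus $t|N|\ge w_{M'}(e)-\beta s$. Now use \ref{average} and $r(N)\le r-1$.
\end{proof}

By Lemma \ref{linear}, we have $|N|\le\alpha r$, and every minor of $N$ satisfies the density hypothesis of Lemma \ref{short}. As $c$ is large, we may apply that lemma $s$ times with $\eta=\gamma/(4s\alpha)$, each time deleting one element of the circuit found. The union $X$ of these circuits has nullity at least $s$ and size at most $\gamma r/4$.

Let $N'$ be a minimal minor of $N|X$ with nullity at least $s$ and no circuit of size at most $s$. No element can be deleted, so the nullity is exactly $s$. No element can be contracted, so each lies in a circuit of size $s+1$. If we cover $N'$ by such circuits one at a time, then each raises the nullity of the union. Hence $|N'|\le s(s+1)$.

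Write $N'$ as a restriction of $M'/e/C$, where $C\subseteq Z\cup X$ is independent in $M'/e$. The elements of $N'$ are $e$-doubled in $M'/C$, and their lines through $e$ span a flat of rank at most $k$. Also $r_M(Y\cup C)\le2sh+s+\gamma r/4\le\gamma r/2$. By \ref{place}, this flat is a restriction of a member of $\cM$ with a spanning clique. This contradicts Lemma \ref{girth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We have $\cM\subseteq\cU(\ell)$ for some $\ell\ge2$. If $\cM$ omits some $M(K_n)$, then (1) holds by Theorem \ref{GW}. If $\cM$ contains $\LM(\Omega)$ for arbitrarily large $2$-thick graphs $\Omega$, then (2) holds by Proposition \ref{group}. Otherwise the assumptions of Section \ref{spanning} hold. Proposition \ref{group} gives a group $\Gamma$ of order $t$ such that $\cM$ contains all $\Gamma$-frame matroids. For $t$-thick $\Omega$ on $r$ vertices, $\FM(\Omega)$ is simple of rank $r$ and size $t\binom r2+r$. This gives the lower bound in (3), and Theorem \ref{upper} gives the upper bound.
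\end{proof}

\section{The Complex Case}\label{exact}

In this section we prove Theorem \ref{complex}. Fix $t\ge1$, and let $f(r)=t\binom r2+r$. Given a representation by unit vectors $u_e$, we write $S_X=\sum_{e\in X}u_eu_e^*$.

\subsection{The Bound}
We start with a form of the isotropic position theorem of Barthe \cite{Barthe} and Forster \cite{Forster}, and include the usual proof.

\begin{lemma}\label{isotropic}
Let $M$ be a simple $\bC$-representable matroid of rank $r$ and size $n$. If $|X|/r(X)<n/r$ for each nonempty proper subset $X$ of $E(M)$, then $M$ has a representation by unit vectors in $\bC^r$ with $S_{E(M)}=\frac nrI$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_n\in\bC^r$ represent $M$. For $x\in\bR^n$, put
\[T(x)=\sum_i\exp(x_i)v_iv_i^*,\qquad\varphi(x)=\log\det T(x)-\tfrac rn\sum_ix_i.\]
Adding a constant to all coordinates does not change $\varphi$. Suppose that $x_1\ge\dots\ge x_n$, let $r_j$ be the rank of $v_1,\dots,v_j$, and let $B$ be the greedy basis for this order. Keeping only the term for $B$ in the Cauchy--Binet formula gives
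\[\varphi(x)\ge\kappa+\sum_{j<n}(x_j-x_{j+1})\big(r_j-\tfrac{jr}n\big)\ge\kappa+\tfrac1n(x_1-x_n),\]
where $\kappa$ is the least value of $\log|\det B|^2$ over all bases. So $\varphi$ attains a minimum. There its partial derivatives vanish, which means that $\exp(x_i)v_i^*T^{-1}v_i=r/n$ for each $i$. Take $u_i=\sqrt{n\exp(x_i)/r}\;T^{-1/2}v_i$.
\end{proof}

The next computation is the one in \cite{dBP,KL}.

\begin{proposition}\label{bound}
If $M$ is a simple rank-$r$ $\bC$-representable matroid with no $U_{2,t+3}$-minor, then $|M|\le f(r)$. If equality holds and $r\ge3$, then $\elem(M/e)=f(r-1)$ for each $e$, and $M$ has a representation by unit vectors in $\bC^r$ in which $S_L$ acts as the scalar $|L|/2$ on the span of each line $L$.
\end{proposition}
\begin{proof}
The bound is clear for $r\le2$. Let $r\ge3$, and suppose that $n=|M|\ge f(r)$. By induction, flats of rank $k<r$ have at most $f(k)$ elements. As $f(k)/k$ is strictly increasing, Lemma \ref{isotropic} applies.

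For a line $L$, the operator $S_L$ has rank two and trace $|L|$. Therefore
\[\sum_{x,y\in L}|\langle u_x,u_y\rangle|^2=\operatorname{tr}S_L^2\ge|L|^2/2,\]
with equality only if its two nonzero eigenvalues are equal. Each pair of distinct elements lies on one line, so
\[\sum_ew_M(e)=\sum_L|L|(|L|-2)\le2\sum_{x\ne y}|\langle u_x,u_y\rangle|^2=2\Big(\frac{n^2}r-n\Big).\]
By \eqref{weight} and induction, each weight is at least $n-1-f(r-1)$. Hence $n-1-f(r-1)\le2n/r-2$, which rearranges to $n\le f(r)$. So $n=f(r)$, and every inequality above is an equality.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{unique}
If $M$ is as in Proposition \ref{bound}, with $r\ge13$ and $|M|=f(r)$, then $M$ is isomorphic to the cyclic Dowling geometry of order $t$ and rank $r$.
\end{theorem}
\begin{proof}
Fix the representation given by Proposition \ref{bound}. Every element has weight $t(r-1)$, and the two points of a two-point line are orthogonal. For a flat $F$ and $e\in F$, summing over the lines of $F$ through $e$ gives
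\begin{equation}\label{eigen}
S_Fu_e=\big(1+\tfrac12w_{M|F}(e)\big)u_e.
\end{equation}
(This identity is familiar from the theory of Dunkl connections; see \cite{dBP}.) Call a nonempty flat $F$ \emph{irreducible} if it cannot be split into two nonempty mutually orthogonal sets. Eigenvectors of $S_F$ with different eigenvalues are orthogonal. So in an irreducible flat $F$, the weight $w_{M|F}(e)$ has the same value $w(F)$ for all $e$. Taking the trace and using Proposition \ref{bound}, we get
\begin{equation}\label{size}
|F|=r(F)\big(1+\tfrac12w(F)\big)\qquad\text{and}\qquad w(F)\le t(r(F)-1).
\end{equation}

\begin{claim}\label{heavy}
Some irreducible flat $F$ of rank $r-2$ has $w(F)>t(r-3)/2$.
\end{claim}
\begin{proof}
Each element is nonorthogonal to at most $2t(r-1)$ others, since these lie on its long lines. The elements orthogonal to two fixed elements thus form a flat $F_0$ of rank at most $r-2$ with
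\[|F_0|\ge f(r)-4t(r-1)-2=r-2+\tfrac12t(r-1)(r-8).\]
The largest eigenvalue of $S_{F_0}$ is at least $|F_0|/(r-2)$. So, by \eqref{eigen}, some $e\in F_0$ has $w_{M|F_0}(e)>t(r-8)\ge t(r-3)/2$.

Any flat spanned by long lines through $e$ is irreducible. By \eqref{size} and $w_M(e)=t(r-1)$, these lines span $M$. Start with those contained in $F_0$, and add others until they span a flat $F$ of rank $r-2$.
\end{proof}

\begin{claim}\label{two}
There are hyperplanes $G_1,G_2\supset F$ with $|G_1|=|G_2|=f(r-1)$ and $w(G_1)>w(F)$. Moreover $|F|=f(r-2)$, and the $t$ elements outside $G_1\cup G_2$ are orthogonal to $F$.
\end{claim}
\begin{proof}
Repeated use of Proposition \ref{bound} gives $\elem(M/F)=t+2$, so $F$ lies in exactly $t+2$ hyperplanes. Any of them that is not irreducible consists of $F$ and one element orthogonal to $F$. Let $G_1,\dots,G_m$ be the irreducible ones, and put $W=\sum_iw(G_i)$ and $V=(m-1)w(F)$. Counting the weight of an element of $F$ gives
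\[W-V=t(r-1).\]
We also have $f(r)-|F|=\sum_i(|G_i|-|F|)+t+2-m$, which by \eqref{size} becomes
\[(r-1)W-(r-2)V=tr(r-1)-2t.\]
Hence $W=2t(r-2)$ and $V=t(r-3)$. By \ref{heavy}, the second of these forces $m=2$ and $w(F)=t(r-3)$. By \eqref{size}, the first then forces $w(G_1)=w(G_2)=t(r-2)$, and the sizes follow.
\end{proof}

Let $U$ be the span of $F$, and let $k=r-2$. Choose a basis $\nu_1,\nu_2$ of $U^\perp$ with $\nu_i$ in the span of $G_i$. After scaling, the elements of $G_i-F$ are the vectors $\nu_i-p$ with $p$ in a set $X_i\subseteq U$ of size $tk+1$. The $t$ elements outside $G_1\cup G_2$ are the vectors $\nu_1-\lambda\nu_2$ with $\lambda$ in a set $\Lambda\subseteq\bC^\times$.

Let $z=\nu_1-\lambda\nu_2$ be one of these. Since $\elem(M/z)=|G_2|$, every line through $z$ contains an element of $G_2$. The line through $z$ and $\nu_1-p$ meets the span of $G_2$ in $\nu_2-p/\lambda$. So $X_1=\lambda X_2$ for each $\lambda\in\Lambda$. Rescale $\nu_2$ so that $1\in\Lambda$, and write $X=X_1=X_2$. The group $\Gamma=\{\lambda\in\bC^\times:\lambda X=X\}$ then contains $\Lambda$. If $t=1$, we may subtract a fixed member of $X$ from both $\nu_1$ and $\nu_2$, which leaves $z$ unchanged, and so assume that $0\in X$.

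Since $w(G_1)>w(F)$, each element of $F$ is on a long line with two elements of $G_1-F$. It is therefore parallel to a difference of two members of $X$. In particular $X$ contains a basis $b_1,\dots,b_k$ of $U$. The orbits $\Gamma b_i$ are disjoint, so $k|\Gamma|\le tk+1$. Thus $|\Gamma|=t$, and $\Lambda=\Gamma$ is the group of $t$th roots of unity. The one member of $X$ outside these orbits is fixed by $\Gamma$, so it is $0$ also when $t\ge2$. Hence
\[X=\{0\}\cup\Gamma b_1\cup\dots\cup\Gamma b_k.\]
Every element of $M$ is now parallel to a vector of the cyclic Dowling geometry of order $t$ on the basis $\nu_1,\nu_2,b_1,\dots,b_k$. The two matroids have the same size, so they are isomorphic.
\end{proof}

Proposition \ref{bound} and Theorem \ref{unique} together prove Theorem \ref{complex}. Some condition on the rank is necessary, as Kroeker and Lund \cite{KL} list other extremal matroids of ranks three and four. This leaves the following question.

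\begin{problem}
Can the hypothesis $r\ge13$ in Theorem \ref{complex} be weakened to $r\ge5$?
\end{problem}

\end{document}
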